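\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bp}{\mathbb P}
\newcommand{\bz}{\mathbb Z}
\newcommand{\so}{\mathscr O}
\newcommand{\sch}{\mathscr H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bl}{Bl}

\title{Interpolation Problems: Del Pezzo Surfaces via Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Landesman and Patel on
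weak interpolation for del Pezzo surfaces. The key step is a tangent space
calculation at points whose coordinates are roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

Five points of the plane lie on a conic, and nineteen points of $\bp^3$ lie on
a cubic surface. Facts like these have been known for centuries, because
passing through a point is a linear condition on the equation of a
hypersurface. In higher codimension a parameter count still predicts how many
points can be prescribed, but the prediction is sometimes wrong.

To make the prediction precise, let $X\subset\bp^n$ be a variety of codimension
$c$ lying on a single irreducible component $\sch_X$ of the Hilbert scheme, and
put $q=\lfloor \dim\sch_X/c\rfloor$. Following \cite{LP}, we say that $X$
{\bf satisfies weak interpolation} if $q$ general points of $\bp^n$ lie on some
member of $\sch_X$. As in that paper, a {\bf del Pezzo surface} is a smooth
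surface embedded by its complete anticanonical system, over an algebraically
closed field of characteristic zero. Our purpose is to give a simple proof of
the following.

\begin{theorem}[Landesman--Patel, {\cite[Theorem 1.1]{LP}}]\label{thm:main}
Weak interpolation holds for every del Pezzo surface.
\end{theorem}

The hardest case in \cite{LP} is that of the $3$-Veronese surface, which must
be passed through thirteen general points of $\bp^9$. Here it comes down to
observing that six triples of lattice points are not collinear.

\subsection{Interpolation: what is known}

\subsubsection{Curves}
Classically, $n+3$ general points of $\bp^n$ determine a rational normal
curve. Atanasov, Larson and Yang \cite{ALY} settled the interpolation problem
for nonspecial curves by studying their normal bundles.

\subsubsection{Higher dimensional varieties}
Coble \cite{Coble} found the $2$-Veronese surfaces through nine general points
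of $\bp^5$. Landesman \cite{Landesman} proved interpolation for smooth
varieties of minimal degree, and Shang \cite{Shang} proved it for $2$-Veronese
varieties of odd dimension.

\subsubsection{Del Pezzo surfaces}
The only earlier proof of the whole of Theorem~\ref{thm:main} that we know is
the original one. It relies on \cite{Landesman} in degree $5$, and on
\cite{ALY} in degree $6$ and for $\bp^1\times\bp^1$. In degree $9$ it uses
association (the Gale transform) to pass to a problem about pencils of
three-nodal plane quintics, and solves that problem by degenerating a surface
into four components. Deopurkar and Patel \cite{DP} later showed that exactly
$4246$ surfaces of degree $9$ pass through the thirteen points. They start from
the same translation, and use a space of complete triangles and a localization
calculation by computer. Iwasaki \cite{Iwasaki} interprets the translation as a
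form of Goppa duality for surfaces.

\subsection{The approach}
To show that projective transforms of $X$ pass through $q$ general points, it
is enough to find one $q$-tuple on $X$ at which the differential of
$\GL_{n+1}\times X^q\to(\bp^n)^q$ is surjective. When $X$ is toric, we take the
tuple inside a finite cyclic subgroup of the torus. The discrete Fourier
transform then breaks the differential into small blocks, each of which records
the affine relations among a few lattice points. The argument needs no
association, degeneration or computer calculation, and it quotes no
interpolation theorem.

Several ingredients have precedents. Testing interpolation on tangent spaces is
standard; see \cite{ALY} and \cite[Appendix A]{LP}. In the study of secant
varieties, tangent spaces are computed at roots of unity by Fr\"oberg,
Ottaviani and Shapiro \cite{FOS}, and are estimated through affine independence
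of lattice points by Draisma \cite{Draisma}. The Vandermonde argument that ends
the proof of Proposition~\ref{prop:criterion} is the one behind the BCH bound
for cyclic codes \cite{BRC}. Three easy steps follow the plan of \cite{LP}:
degrees $3$ and $4$ are done by linear algebra, the quintic surface is found
inside a cubic threefold scroll, and the last two cases are deduced from
surfaces of higher degree. What we believe to be new is
Proposition~\ref{prop:criterion} and its application to this problem.

\subsection{Proof of the main result}
We recall the classification of del Pezzo surfaces
\cite[Chapter 8]{Dolgachev}. They are surfaces of degree $d$ in $\bp^d$ with
$3\le d\le9$. Abstractly, they are exactly $\bp^1\times\bp^1$ (with $d=8$) and
the blow ups of $\bp^2$ at $9-d$ distinct points, no three on a line and no six
on a conic. In degree $8$ we call $\bp^1\times\bp^1$ type $0$ and $\Bl_p\bp^2$
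type $1$. This gives the eight families of Table~\ref{table:cases}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|l|}
\hline
Degree & $\dim\sch_X$ & Points & Proved in\\
\hline\hline
$3$ & $19$ & $19$ & Corollary~\ref{cor:34}\\ \hline
$4$ & $26$ & $13$ & Corollary~\ref{cor:34}\\ \hline
$5$ & $35$ & $11$ & Theorem~\ref{thm:5}\\ \hline
$6$ & $46$ & $11$ & Theorem~\ref{thm:6}\\ \hline
$7$ & $59$ & $11$ & Corollary~\ref{cor:78}\\ \hline
$8$, type $0$ & $74$ & $12$ & Theorem~\ref{thm:8}\\ \hline
$8$, type $1$ & $74$ & $12$ & Corollary~\ref{cor:78}\\ \hline
$9$ & $91$ & $13$ & Theorem~\ref{thm:9}\\ \hline
\end{tabular}
\vspace{.3cm}
\caption{The number of points required in each family.}
\label{table:cases}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming the rest of the paper]
By Lemma~\ref{lem:dimension}, the surfaces of each family lie on one component
of the Hilbert scheme, of dimension $d^2+10$. So we must pass a member of each
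family through $\lfloor (d^2+10)/(d-2)\rfloor$ general points of $\bp^d$.
Table~\ref{table:cases} lists these numbers, together with the statement that
produces the surface. In every case the surface produced is smooth.
\end{proof}

\subsection{Organization of the paper}
Section~\ref{sec:34} treats complete intersections. Section~\ref{sec:roots}
proves the criterion for toric varieties, and
Sections~\ref{sec:5}--\ref{sec:9} apply it to a prism, a hexagon, a square and
a triangle. A reader interested only in degree $9$ needs only
Sections~\ref{sec:roots} and~\ref{sec:9}. Section~\ref{sec:questions} poses a
question, and Appendix~\ref{sec:count} contains the standard parameter count.

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic zero. For a
finite set $A$, we write $k^A$ for the space of functions $A\to k$, and
$\bp(k^A)$ for its space of lines. A {\sl projective transform} of
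$X\subset\bp^n$ is its image under an element of $\GL_{n+1}$.

\section{Degrees $3$ and $4$}\label{sec:34}

We state the linear algebra in a form that will also serve in degree $5$.

\begin{lemma}\label{lem:ci}
Let $L$ be a very ample line bundle on a smooth irreducible projective variety
$Y$ of dimension $c+2$, and let $q=h^0(Y,L)-c$. Then $q$ general points of $Y$
lie on a smooth surface which is a complete intersection of $c$ members of
$|L|$.
\end{lemma}

\begin{proof}
Consider the tuples in $Y^q$ for which the sections of $L$ vanishing on the
tuple form a space of dimension exactly $c$ and cut out a smooth surface. These
are open conditions, so it suffices to find one such tuple.

By Bertini's theorem, general members of $|L|$ successively cut out smooth
irreducible varieties $Y=Y_0\supset Y_1\supset\dots\supset Y_c=S$. Each
restriction map $H^0(Y_{i-1},L)\to H^0(Y_i,L)$ has one dimensional kernel.
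Hence the sections vanishing on $S$ are spanned by its $c$ equations, and the
image of $H^0(Y,L)$ in $H^0(S,L)$ has dimension $q$. Now choose $q$ points of
$S$, one at a time, imposing independent conditions on this image.
\end{proof}

\begin{corollary}\label{cor:34}
Nineteen general points of $\bp^3$ lie on a cubic del Pezzo surface, and
thirteen general points of $\bp^4$ lie on a quartic del Pezzo surface.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:ci} to $(\bp^3,\so(3))$, where $q=20-1$, and to
$(\bp^4,\so(2))$, where $q=15-2$.
\end{proof}

\section{Interlude: Roots of unity}\label{sec:roots}

\subsection{Preliminaries}
A finite set $A\subset\bz^e$ defines a toric variety $X_A\subset\bp(k^A)$, the
closure of the image of the monomial map $t\mapsto[t^a]_{a\in A}$ on
$(k^*)^e$. An {\sl affine relation} is a function $\rho\in k^A$ such that
\[
\sum_{a\in A}\rho(a)=0\qquad\text{and}\qquad\sum_{a\in A}\rho(a)\,a=0 .
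\]
A subset of $A$ supports no nonzero affine relation exactly when it is affinely
independent.

\begin{definition}
A {\sl labeling} is a homomorphism $w\colon\bz^e\to\bz/N$. Given $A$ and $w$,
let $B=(\bz/N)\setminus w(A)$ be the set of unused labels, and for $g\in\bz/N$
put
\[
A_g=\{a\in A : w(a)\in B+g\}.
\]
\end{definition}

\begin{remark}\label{rem:symmetry}
The set $A_0$ is empty. If $\sigma\in\GL_e(\bz)$ preserves $A$ and
$w\circ\sigma=uw$ for a unit $u\in\bz/N$, then $uB=B$, and so
$\sigma(A_g)=A_{ug}$.
\end{remark}

\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
Let $A\subset\bz^e$ be finite and let $w\colon\bz^e\to\bz/N$ be a labeling.
\begin{enumerate}
\item If every $A_g$ is affinely independent, then $N$ general points of
$\bp(k^A)$ lie on a projective transform of $X_A$.
\item More generally, let $0\le m<N$, let $\rho_1,\dots,\rho_s$ be linearly
independent affine relations, and let $G_1,\dots,G_s\subset\bz/N$ be disjoint
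sets with at most $m$ elements each. Suppose that for $g\in G_i$ every affine
relation supported on $A_g$ is a multiple of $\rho_i$, and that all the other
$A_g$ are affinely independent. Then $N-m$ general points of $\bp(k^A)$ lie on
a projective transform of $X_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the case $m=s=0$ of part (2). Put $J=\{m,\dots,N-1\}$ and
$T=k^*\times(k^*)^e$, and define $\phi\colon T\to k^A$ by
$\phi(t_0,t)=(t_0t^a)_{a\in A}$. It suffices to show that
\[
F\colon\GL(k^A)\times T^J\longrightarrow(k^A)^J,\qquad
\bigl(M,(\tau_j)_{j\in J}\bigr)\longmapsto\bigl(M\phi(\tau_j)\bigr)_{j\in J}
\]
is dominant. As source and target are smooth and irreducible, we need only find
one point at which $dF$ is surjective.

Let $\zeta$ be a primitive $N$th root of unity, and write
$w(a)=w_1a_1+\dots+w_ea_e$. We take $M$ to be the identity and
$\tau_j=(1,\zeta^{jw_1},\dots,\zeta^{jw_e})$, so that
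\[
\phi(\tau_j)=\bigl(\zeta^{jw(a)}\bigr)_{a\in A}.
\]
Let $\ell$ be a linear functional on $(k^A)^J$ vanishing on the image of $dF$
at this point. Write it as
\[
\ell\bigl((y_j)_{j\in J}\bigr)
=\sum_{j\in J}\sum_{a\in A}c_j(a)\,\zeta^{-jw(a)}\,y_j(a)
\]
with $c_j\in k^A$, and set $c_j=0$ for $0\le j<m$. We must show that all the
$c_j$ vanish. Their Fourier transform, and its inversion formula, are
\begin{equation}\label{eq:fourier}
r_g=\sum_{j=0}^{N-1}\zeta^{-jg}c_j\quad(g\in\bz/N),\qquad\qquad
Nc_j=\sum_{g\in\bz/N}\zeta^{jg}r_g .
\end{equation}

First we move the points. Applying $t_i\,\partial/\partial t_i$ to $\phi$ at
$\tau_j$ gives the vector $(\zeta^{jw(a)})_a$ if $i=0$, and the vector
$(a_i\zeta^{jw(a)})_a$ if $1\le i\le e$. Since $\ell$ kills these vectors,
placed in the $j$th factor, we have $\sum_a c_j(a)=0$ and
$\sum_a c_j(a)a_i=0$. Thus every $c_j$ is an affine relation, and therefore
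{\sl every $r_g$ is an affine relation}.

Next we move $M$, in the direction of the matrix whose only nonzero entry is a
$1$ in position $(a,b)\in A\times A$. The resulting tangent vector has
$y_j(a)=\zeta^{jw(b)}$ for all $j\in J$, and its other coordinates are zero.
Applying $\ell$ gives
\[
0=\sum_{j\in J}c_j(a)\,\zeta^{-j(w(a)-w(b))}=r_{w(a)-w(b)}(a).
\]
So $r_g(a)=0$ whenever $w(a)-g\in w(A)$. In other words, {\sl $r_g$ is
supported on $A_g$}.

By hypothesis, then, $r_g=\lambda_g\rho_i$ for some $\lambda_g\in k$ if
$g\in G_i$, and $r_g=0$ for all other $g$. (In the situation of part (1) the
proof is already complete, by \eqref{eq:fourier}.) Since
$c_0=\dots=c_{m-1}=0$ and the $\rho_i$ are linearly independent,
\eqref{eq:fourier} shows that for each $i$,
\[
\sum_{g\in G_i}\lambda_g\,(\zeta^g)^j=0\qquad\text{for }j=0,\dots,m-1 .
\]
This is a Vandermonde system in at most $m$ unknowns, with distinct nodes
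$\zeta^g$, so all $\lambda_g$ vanish. Hence all $r_g$ vanish, and so do all
$c_j$.
\end{proof}

\begin{example}\label{ex:coble}
The $2$-Veronese surface is $X_A$ for
$A=\{(x,y)\in\bz^2: x,y\ge0,\ x+y\le2\}$. The labeling $x+3y \bmod 9$ is
injective on $A$, and $B=\{5,7,8\}$. Unless $g=4$ or $5$, the set $B+g$ meets
$B$, so $A_g$ has at most two points. Neither $A_4=\{(0,0),(2,0),(0,1)\}$ nor
$A_5=\{(1,0),(0,1),(1,1)\}$ is collinear. We recover Coble's result that nine
general points of $\bp^5$ lie on a $2$-Veronese surface.
\end{example}

\section{Degree $5$ del Pezzos}\label{sec:5}

Let $Y\subset\bp^5$ be the Segre embedding of $\bp^1\times\bp^2$. The next
lemma is a special case of \cite{Landesman}, but it is quick to prove directly.

\begin{lemma}\label{lem:segre}
Eleven general points of $\bp^5$ lie on a projective transform of $Y$.
\end{lemma}

\begin{proof}
We have $Y=X_A$ for the prism $A=\{0,1\}\times\Delta$, where
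$\Delta=\{(0,0),(1,0),(0,1)\}$. An affine relation $\rho$ satisfies
$\rho(0,p)=-\rho(1,p)$ for each $p\in\Delta$, and $\sum_p\rho(1,p)=0$. So the
support of a nonzero relation contains at least two of the three edges
$\{0,1\}\times\{p\}$.

Take $w(x,y,z)=x+3y+6z \bmod 11$. The three edges have labels $\{0,1\}$,
$\{3,4\}$ and $\{6,7\}$, and $B=\{2,5,8,9,10\}$. If some $A_g$ contained two of
these edges, then $B$ would contain two disjoint pairs of consecutive residues.
But its only consecutive pairs are $\{8,9\}$ and $\{9,10\}$. Hence
Proposition~\ref{prop:criterion}(1) applies.
\end{proof}

\begin{theorem}\label{thm:5}
Eleven general points of $\bp^5$ lie on a quintic del Pezzo surface.
\end{theorem}

\begin{proof}
Let $S\subset Y$ be a smooth divisor of bidegree $(1,2)$. It has degree $5$,
and $-K_S=\so_S(1,1)$ by adjunction. It is embedded by the complete system
$|-K_S|$, because $\so_Y(0,-1)$ has no cohomology. So $S$ is a quintic del
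Pezzo surface.

Since $h^0(\so_Y(1,2))=12$, Lemma~\ref{lem:ci} gives a dense open set
$U\subset Y^{11}$ of tuples lying on such a surface. The map
$\GL_6\times Y^{11}\to(\bp^5)^{11}$ is dominant by Lemma~\ref{lem:segre}, and
so its restriction to $\GL_6\times U$ is dominant too.
\end{proof}

\section{Degree $6$ del Pezzos}\label{sec:6}

From now on $A\subset\bz^2$ and $N=13$. We display a labeling by writing $w(a)$
at the position of each $a=(x,y)\in A$, with $x$ increasing to the right and
$y$ increasing upward.

\begin{theorem}\label{thm:6}
Eleven general points of $\bp^6$ lie on a sextic del Pezzo surface.
\end{theorem}

\begin{proof}
Let $A$ consist of the origin and the vertices $\pm(1,0)$, $\pm(0,1)$,
$\pm(1,-1)$ of a hexagon. After translation by $(1,1)$, its monomials span the
plane cubics through the three coordinate points, so $X_A$ is a sextic del
Pezzo surface. Take $w=x+4y\bmod 13$:
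\[
\begin{matrix}
3&4&\\
12&0&1\\
&9&10
\end{matrix}
\qquad\qquad B=\{2,5,6,7,8,11\}.
\]
The rotation $(x,y)\mapsto(-y,x+y)$ of the hexagon multiplies $w$ by $4$.
Multiplication by $4$ has two orbits on the nonzero residues, namely
$\{\pm1,\pm3,\pm4\}$ and $\{\pm2,\pm5,\pm6\}$. By Remark~\ref{rem:symmetry} we
need only inspect two sets.
\begin{itemize}
\item $A_1$ has labels $3,9,12$. These three points are not collinear.
\item $A_2$ has labels $0,4,9,10$. It consists of the three points of a long
diagonal and one point off that diagonal. Up to scale it supports a single
affine relation, the one among the points of the diagonal.
\end{itemize}
The three long diagonals occur in this way for $g=\pm2$, $g=\pm5$ and $g=\pm6$.
Their relations are linearly independent, since they involve disjoint pairs of
vertices. Now apply Proposition~\ref{prop:criterion}(2) with $m=2$.
\end{proof}

\section{The degree $8$, type $0$ del Pezzos}\label{sec:8}

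\begin{theorem}\label{thm:8}
Twelve general points of $\bp^8$ lie on a del Pezzo surface isomorphic to
$\bp^1\times\bp^1$.
\end{theorem}

\begin{proof}
For $A=\{-1,0,1\}^2$, the surface $X_A$ is $\bp^1\times\bp^1$ embedded by
$\so(2,2)$. Take $w=x+5y\bmod13$:
\[
\begin{matrix}
4&5&6\\
12&0&1\\
7&8&9
\end{matrix}
\qquad\qquad B=\{2,3,10,11\}.
\]
The rotation $(x,y)\mapsto(-y,x)$ multiplies $w$ by $5$. Multiplication by $5$
has three orbits on the nonzero residues, each of size four, represented by
$1$, $4$ and $2$.
\begin{itemize}
\item $A_1$ has labels $4,12$, so it has just two points.
\item $A_4$ has labels $1,6,7$. These three points are not collinear.
\item $A_2$ has labels $0,4,5,12$. It is a unit square, and up to scale it
supports a single affine relation, which involves all four of its points.
\end{itemize}
As $g$ runs over the orbit of $2$, each of the four unit squares in $A$ occurs
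once. Their relations are linearly independent, since each involves a corner of
$A$ that the others do not. Now apply Proposition~\ref{prop:criterion}(2) with
$m=1$.
\end{proof}

\section{Degrees $9$, $8$ and $7$}\label{sec:9}

\subsection{The $3$-Veronese surface}

\begin{theorem}\label{thm:9}
Thirteen general points of $\bp^9$ lie on a $3$-Veronese surface.
\end{theorem}

\begin{proof}
The $3$-Veronese surface is $X_A$ for
$A=\{(x,y)\in\bz^2:x,y\ge0,\ x+y\le3\}$. Take $w=x+4y\bmod13$:
\[
\begin{matrix}
12&&&\\
8&9&&\\
4&5&6&\\
0&1&2&3
\end{matrix}
\qquad\qquad B=\{7,10,11\}.
\]
If $g\in\{0,\pm1,\pm3,\pm4\}$, then $B+g$ meets $B$, so $A_g$ has at most two
points. The other six cases are:
\[
\begin{array}{c|c|c|c|c|c|c}
g&2&5&6&7&8&11\\ \hline
B+g&\{0,9,12\}&\{2,3,12\}&\{0,3,4\}&\{1,4,5\}&\{2,5,6\}&\{5,8,9\}
\end{array}
\]
In each triple, two points lie in a row or column of the diagram that misses
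the third. So no triple is collinear, and
Proposition~\ref{prop:criterion}(1) applies.
\end{proof}

\subsection{The remaining del Pezzo surfaces}

\begin{corollary}\label{cor:78}
Twelve general points of $\bp^8$ lie on a del Pezzo surface of degree $8$ and
type $1$. Eleven general points of $\bp^7$ lie on a del Pezzo surface of degree
$7$.
\end{corollary}

\begin{proof}
Let $(d,q)=(9,13)$ or $(8,12)$. Fix a general point $p\in\bp^d$, and let
$\pi\colon\bp^d\dashrightarrow\bp^{d-1}$ be the projection from $p$. For
general $p_1,\dots,p_{q-1}\in\bp^d$, Theorem~\ref{thm:9} or
Theorem~\ref{thm:8} gives a del Pezzo surface $X$ through
$p,p_1,\dots,p_{q-1}$, isomorphic to $\bp^2$ or $\bp^1\times\bp^1$
respectively.

The hyperplanes through $p$ induce the complete anticanonical system of
$\Bl_pX$. Wherever $p$ lies on $X$, this surface is the plane blown up at one
point in the first case, and at two distinct points in the second. So the
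closure of $\pi(X\setminus\{p\})$ is a del Pezzo surface of the required kind.
It contains $\pi(p_1),\dots,\pi(p_{q-1})$, which are general points of
$\bp^{d-1}$.
\end{proof}

\section{A further question}\label{sec:questions}

Landesman and Patel ask in \cite{LP} whether every Veronese variety satisfies
interpolation. Example~\ref{ex:coble} and Theorem~\ref{thm:9} suggest a
combinatorial way to attack individual cases.

\begin{question}
Let $A=\{a\in\bz_{\ge0}^e: a_1+\dots+a_e\le r\}$ and $N=\binom{e+r}{r}+e+1$.
For which $e$ and $r$ is there a labeling $\bz^e\to\bz/N$ such that every $A_g$
is affinely independent?
\end{question}

\appendix

\section{The parameter count}\label{sec:count}

The following count is well known (see \cite[Lemma 2.3]{Coskun}). It is used
only to identify the number of points that weak interpolation requires.

\begin{lemma}\label{lem:dimension}
A del Pezzo surface $X\subset\bp^d$ is a smooth point of the Hilbert scheme,
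and $\dim\sch_X=d^2+10$. The component $\sch_X$ depends only on the row of
Table~\ref{table:cases} to which $X$ belongs.
\end{lemma}

\begin{proof}
By Kodaira vanishing, $\so_X$ and $\so_X(1)$ have no higher cohomology. By the
Euler sequence, neither does $T_{\bp^d}|_X$, and
$h^0(T_{\bp^d}|_X)=(d+1)^2-1$. The group $H^2(T_X)$ is dual to
$H^0(\Omega^1_X(K_X))$. This vanishes, because $-K_X$ is effective and the
rational surface $X$ has no nonzero regular $1$-forms. Riemann--Roch gives
$\chi(T_X)=2K_X^2-10\chi(\so_X)=2d-10$. The normal sequence now shows that
$N_{X/\bp^d}$ has no higher cohomology, and that
\[
h^0(N_{X/\bp^d})=(d+1)^2-1-(2d-10)=d^2+10 .
\]
So the Hilbert scheme is smooth of this dimension at $[X]$.

The surfaces in one row are parameterized by an irreducible variety: one
chooses the points to be blown up, if any, and then a basis of $H^0(-K_X)$. The
image of this variety lies in the smooth locus of the Hilbert scheme, and hence
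on a single component.
\end{proof}

\begin{remark}
Since $\sch_X$ is projective, the $q$-tuples lying on one of its members form a
closed subset of $(\bp^d)^q$. So Theorem~\ref{thm:main} also shows that
{\sl every} $q$-tuple lies on a member of $\sch_X$, possibly singular. This is
the form in which weak interpolation is stated in \cite[Appendix A]{LP}.
\end{remark}

\begin{thebibliography}{ALY19}

\bibitem[ALY19]{ALY}
A.~Atanasov, E.~Larson, and D.~Yang.
\newblock Interpolation for normal bundles of general curves.
\newblock {\em Mem. Amer. Math. Soc.}, 257(1234), 2019.

\bibitem[BR60]{BRC}
R.~C. Bose and D.~K. Ray-Chaudhuri.
\newblock On a class of error correcting binary group codes.
\newblock {\em Information and Control}, 3:68--79, 1960.

\bibitem[Cob22]{Coble}
A.~B. Coble.
\newblock Associated sets of points.
\newblock {\em Trans. Amer. Math. Soc.}, 24(1):1--20, 1922.

\bibitem[Cos06]{Coskun}
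I.~Coskun.
\newblock The enumerative geometry of Del Pezzo surfaces via degenerations.
\newblock {\em Amer. J. Math.}, 128(3):751--786, 2006.

\bibitem[DP24]{DP}
A.~Deopurkar and A.~Patel.
\newblock Counting 3-uple Veronese surfaces.
\newblock arXiv:2411.14232, 2024.

\bibitem[Dol12]{Dolgachev}
I.~V. Dolgachev.
\newblock {\em Classical Algebraic Geometry: A Modern View}.
\newblock Cambridge University Press, 2012.

\bibitem[Dra08]{Draisma}
J.~Draisma.
\newblock A tropical approach to secant dimensions.
\newblock {\em J. Pure Appl. Algebra}, 212(2):349--363, 2008.

\bibitem[FOS12]{FOS}
R.~Fr\"oberg, G.~Ottaviani, and B.~Shapiro.
\newblock On the Waring problem for polynomial rings.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 109(15):5600--5602, 2012.

\bibitem[Iwa25]{Iwasaki}
H.~Iwasaki.
\newblock Goppa duality for surfaces.
\newblock arXiv:2510.11951, 2025.

\bibitem[Lan18]{Landesman}
A.~Landesman.
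\newblock Interpolation of varieties of minimal degree.
\newblock {\em Int. Math. Res. Not. IMRN}, (13):4063--4083, 2018.

\bibitem[LP19]{LP}
A.~Landesman and A.~Patel.
\newblock Interpolation problems: Del Pezzo surfaces.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19(4), 2019.
\newblock arXiv:1601.05840.

\bibitem[Sha24]{Shang}
R.~Shang.
\newblock Interpolation for degree 2 Veroneses of odd dimension.
\newblock arXiv:2411.16672, 2024.

\end{thebibliography}

\end{document}
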